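# CENTRAL LIMIT THEOREMS FOR SEQUENTIAL MONTE CARLO METHODS WITH SYSTEMATIC OR STRATIFIED RESAMPLING

Claude

*Autonomous unpublished manuscript*

Systematic resampling is a standard selection scheme for particle filters, but it escapes the central limit theorem of Chopin [*Ann. Statist.* **32** (2004) 2385–2411], because one uniform variable drives the whole step. We prove a central limit theorem for it at every iteration, for bounded weights and test functions, with the particles left in their natural order. The theorem has one arithmetic hypothesis, which holds for arbitrary mutation kernels when the weights have no atoms, and for arbitrary weights when the kernels overlap. Without this hypothesis, we prove an exponential inequality for the same algorithm, and central limit theorems for shuffled systematic resampling and for stratified resampling. The asymptotic variance of the systematic scheme is stable in time under the usual mixing conditions, yet its selection term may exceed that of the multinomial scheme by any factor.

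**1. Introduction.** A particle filter approximates a sequence of distributions $(\pi_t)$ by repeatedly mutating, weighting and resampling $H$ particles. Chopin (2004) proved that its estimates are asymptotically normal under multinomial or residual resampling; see also Del Moral (2004), Künsch (2005) and Douc and Moulines (2008). These results rely on the conditional independence of the draws made in the selection step. Systematic resampling lacks this property, and Chopin left its analysis open.

Later work showed that the difficulty is real. For badly ordered input, the variance of one systematic step need not tend to zero [Douc, Cappé and Moulines (2005)], and the scheme can be inconsistent [Gerber, Chopin and Whiteley (2019)]. The latter authors recover consistency by sorting the particles along a Hilbert curve. For the filter as it is usually run, we know of no central limit theorem, and of no general proof of consistency.

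The closest result concerns stratified resampling. Flenghi and Jourdain (2023a, b) prove a central limit theorem for a single step applied to i.i.d. particles, when the weights are bounded above and away from zero and their law has an absolutely continuous component. They reach later iterations only conditionally on a conjecture. They also identify a central obstacle: the cumulated weights must be controlled modulo one, and they are all coupled through their normalization.

In this paper we treat both schemes at all iterations. With the normalizing constants frozen, the systematic filter is a random walk on a torus, indexed by the initial particles. Its error is the difference of a forward and a backward martingale, in the spirit of Lyons and Zheng (1988). Local rearrangements of the genealogy then move the last normalizing constant while fixing the earlier ones exactly, and averaging over this constant produces the Gaussian limit. We also borrow the Fourier analysis of systematic sampling [Matheron (1965)], martingale approximation [Gordin (1969)] and the product of McLeish (1974). The averaging is related to the normality of Fourier transforms at almost every frequency [Peligrad and Wu (2010)].

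Section 2 states the limit theorems and Section 3 studies the asymptotic variance. The proofs are in the Appendix.

## 2. Limit theorems for particle filters.

2.1. *Algorithms and notation.* Let $k_t$ be a Markov kernel from $\Theta_{t-1}$ to $\Theta_t$. The space $\Theta_{-1}$ is a single point, so $k_0$ is the initial distribution. Put $\tilde\pi_t=\pi_{t-1}k_t$ and $v_t=d\pi_t/d\tilde\pi_t$. **Each $v_t$ is assumed bounded, and test functions are bounded and measurable.** Iteration $t$ has three steps.

1. Mutation: draw $\theta_t^j\sim k_t(\hat\theta_{t-1}^j,\cdot)$ independently for $j\le H$.
2. Correction: compute $S_j=\sum_{i\le j}v_t(\theta_t^i)$ and $a=H/S_H$. (Any convention may be used if $S_H=0$.)
3. Selection: produce $\hat\theta_t^1,\dots,\hat\theta_t^H$.

All the variables $U$ below are independent and uniform on $[0,1)$. *Systematic* resampling makes
$$n_j=\lfloor U_t+aS_j\rfloor-\lfloor U_t+aS_{j-1}\rfloor \tag{1}$$
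copies of $\theta_t^j$ and lists the copies in the order of their parents. *Shuffled systematic* resampling first applies a uniform random permutation to the particles, as in Hartley and Rao (1962). *Stratified* resampling sets $\hat\theta_t^j=F\{(j-U_t^j)/a\}$, where $F(y)=\theta_t^i$ for $S_{i-1}\le y<S_i$.

Let $\tilde\pi_t^H$, $\pi_t^H$ and $\hat\pi_t^H$ be the (weighted) empirical distributions after the three steps. If $v_t$ is almost surely constant, each scheme keeps every particle once, and the iteration can be merged with the next mutation. We therefore assume that no $v_t$ is $\tilde\pi_t$-a.s. constant. We write $e(y)=\exp(2\pi\mathrm iy)$.

2.2. *Consistency.* The bad orderings mentioned in the Introduction are very unlikely to be produced by the filter itself.

THEOREM 1. *Under systematic resampling, for every $t$ there are $c,C>0$ such that, for all $H\ge1$, $\varepsilon>0$ and $|\varphi|\le1$,*
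$$\mathbb P\{|\pi_t^H(\varphi)-\pi_t(\varphi)|>\varepsilon\}+\mathbb P\{|\hat\pi_t^H(\varphi)-\pi_t(\varphi)|>\varepsilon\}\le CH^2\exp(-cH\varepsilon^2).$$
*In particular, both errors are almost surely $O\{(\log H/H)^{1/2}\}$.*

2.3. *Central limit theorem for systematic resampling.* Given selection variances $R_t$, define
$$\widetilde V_t(\varphi)=\widehat V_{t-1}(k_t\varphi)+\pi_{t-1}(\operatorname{Var}_{k_t}\varphi),\quad V_t(\varphi)=\widetilde V_t[v_t\{\varphi-\pi_t(\varphi)\}],\quad \widehat V_t(\varphi)=V_t(\varphi)+R_t(\varphi),\tag{2}$$
with $\widehat V_{-1}=0$. Multinomial resampling has $R_t=\operatorname{Var}_{\pi_t}$. The conclusion we seek is that, for every real test function $\varphi$,
$$H^{1/2}\{\pi_t^H(\varphi)-\pi_t(\varphi)\}\xrightarrow{\mathcal D}\mathcal N\{0,V_t(\varphi)\},\qquad H^{1/2}\{\hat\pi_t^H(\varphi)-\pi_t(\varphi)\}\xrightarrow{\mathcal D}\mathcal N\{0,\widehat V_t(\varphi)\}.\tag{3}$$
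The vector version follows by the Cramér–Wold device. Consider two conditions on iteration $s$, in which $(\theta_{s-1},\theta_s)\sim\pi_{s-1}\otimes k_s$.

- **(A$_s$)** For every real $\tau$, if $e\{\tau v_s(\theta_s)\}$ is almost surely a function of $\theta_{s-1}$, then it is almost surely constant.
- **(B$_s$)** The weight $v_{s-1}$ is $\pi_{s-1}$-a.s. irrational, and $e(mv_r)$ is not $\tilde\pi_r$-a.s. constant for any $r<s$ and any integer $m\ge1$.

Condition (A$_0$) always holds.

THEOREM 2. *Assume that each $s\le t$ satisfies* (A$_s$) *or* (B$_s$). *Then* (3) *holds under systematic resampling, with*
$$R_t(\varphi)=\lim_{H\to\infty}H^{-1}\,\mathbb E^\circ\Big[\sum_j\{n_j-v_t(\theta_t^j)\}\varphi(\theta_t^j)\Big]^2.\tag{4}$$
*Here $\mathbb E^\circ$ refers to the algorithm that starts from $H$ particles and takes $a=1$ in* (1) *at every iteration, so that its population size is random. The limit exists and is finite.*

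The hypothesis holds in each of the following situations.

- *Weights without atoms, arbitrary kernels.* If each $v_s$ has an atomless law under $\pi_s$, then (B$_s$) holds for all $s\ge1$. The kernels may be MCMC kernels or the identity, and the weight may depend on the parent only.
- *Overlapping kernels, arbitrary weights.* Suppose that, for almost every pair $(\theta,\theta')$, the laws of $v_s$ under $k_s(\theta,\cdot)$ and $k_s(\theta',\cdot)$ are not mutually singular. A function of the parent as in (A$_s$) then agrees at $\theta$ and $\theta'$, so (A$_s$) holds. This covers every bootstrap filter with positive transition densities and bounded likelihoods, including finite models with rational parameters.
- *Indicator weights.* If $v_s$ takes two values and is not a function of the parent, (A$_s$) holds.

2.4. *Shuffled and stratified resampling.* The next two theorems need neither (A) nor (B).

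THEOREM 3. *Under shuffled systematic resampling,* (3) *holds for every $t$, with*
$$R_t(\varphi)=\sum_{m\ge1}\frac{2\,\tilde\pi_t\{|\varphi-c_m|^2\sin^2(\pi mv_t)\}}{\pi^2m^2},\qquad c_m=\frac{\tilde\pi_t[\varphi\{e(mv_t)-1\}]}{\tilde\pi_t\{e(mv_t)-1\}}.\tag{5}$$
*A term for which $e(mv_t)=1$ almost surely is zero.*

THEOREM 4. *Under stratified resampling,* (3) *holds for every $t$. The constant $R_t(\varphi)$ is the limit in probability of*
$$H^{-1}\int_0^{S_H-1}\operatorname{Var}_U[\varphi\{F(y+U)\}]\,dy,$$
*and $0<R_t(\varphi)\le\operatorname{Var}_{\pi_t}(\varphi)$ unless $\varphi$ is $\pi_t$-a.s. constant.*

Two restrictions remain. First, boundedness is stronger than the moment conditions available for multinomial resampling. Second, we have not proved (3) for unshuffled systematic resampling when both (A$_s$) and (B$_s$) fail, as happens with identity kernels and rational weights. We expect it to hold there too, but we obtain only Theorem 1.

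## 3. The asymptotic variance of systematic resampling.

3.1. *Comparison with multinomial resampling.* Put $\varphi_s=k_{s+1}\cdots k_t\varphi$ and $\varphi_t=\varphi$.

THEOREM 5. *In the setting of Theorem 2,*
$$R_t(\varphi)\le\frac13\sum_{s=0}^t\pi_{s-1}(\operatorname{Var}_{k_s}\varphi_s),\tag{6}$$
*and $R_0$ is given by* (5).

Let $v_0$ equal $\delta$ or $2-\delta$ with probability $1/2$ each, where $\delta\in(0,1)$ is irrational, and let $\varphi=\mathbf 1\{v_0=\delta\}$. With $w=e(m\delta)-1$, we have $c_m=w/(w+\bar w)$ and $w+\bar w=-|w|^2$. Hence $|\varphi-c_m|\,|e(mv_0)-1|=1$ identically, and
$$R_0(\varphi)=\sum_{m\ge1}\frac1{2\pi^2m^2}=\frac1{12}.$$
Thus the constant $1/3$ in (6) is optimal. Moreover, the multinomial value is $\operatorname{Var}_{\pi_0}(\varphi)<\delta/2$. Systematic resampling can therefore add arbitrarily more variance than multinomial resampling, even for i.i.d. particles, and shuffling does not prevent this.

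3.2. *Stability.* Consider the bootstrap filter for a real state space model with transition density $g$ and likelihood $f$. Assume, as in Theorem 5 of Chopin (2004), that $g(x|x')\le Cg(x|x'')$ and $0<\underline f\le f\le\bar f$. Then (A$_s$) holds for all $s$.

COROLLARY. *Under systematic resampling, $\sup_tV_t(\varphi)<\infty$ for every bounded function $\varphi$ of the current state.*

Indeed, let $\mathcal E_s(\phi)=k_s(v_s\phi)$ and $\phi_{s,t}=\mathcal E_{s+1}\cdots\mathcal E_t\{\varphi-\pi_t(\varphi)\}$. By (2), $V_t(\varphi)$ exceeds its multinomial counterpart by at most $\sum_{s<t}R_s(\phi_{s,t})$. Chopin (2004, Theorem 5 and Lemma A.7) shows that the multinomial variance is bounded in $t$, and that $\operatorname{osc}\phi_{s,t}\le C'(1-C^{-2})^{t-s}$. Each kernel contracts oscillations by the factor $\rho=1-C^{-1}$, so (6) gives $R_s(\phi)\le(\operatorname{osc}\phi)^2/\{12(1-\rho^2)\}$. The sum is therefore bounded.

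## APPENDIX

The horizon $t$ is fixed. The constants $c,C>0$ may change from line to line and never depend on $H$. Events hold *with overwhelming probability* (w.o.p.) if they fail with probability $O(H^{-p})$ for every $p$, uniformly in any deterministic parameters. Polynomially many such events hold simultaneously w.o.p. We use Azuma's inequality in its Hilbert space form [Pinelis (1994)]: a sum of $n$ martingale differences of norm at most $K$ has norm above $y$ with probability at most $2\exp\{-y^2/(2nK^2)\}$.

**A.1. Reduction to the selection step.** Suppose that (3) holds at time $t-1$. Given the past, $H^{1/2}\{\tilde\pi_t^H(g)-\hat\pi_{t-1}^H(k_tg)\}$ is a normalized sum of independent, bounded, centered variables, whose variance tends to $\pi_{t-1}(\operatorname{Var}_{k_t}g)$. Conditional characteristic functions then show that $H^{1/2}\{\tilde\pi_t^H(g)-\tilde\pi_t(g)\}$ is asymptotically $\mathcal N\{0,\widetilde V_t(g)\}$. Applied to
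$$\Xi=H^{-1/2}\sum_jv_t(\theta_t^j)\{\varphi(\theta_t^j)-\pi_t(\varphi)\},$$
this gives the first half of (3), by Slutsky's lemma. These steps are those of Chopin (2004, Lemmas A.1 and A.2). It remains to show that the *selection error* $H^{1/2}(\hat\pi_t^H-\pi_t^H)(\varphi)$ is asymptotically $\mathcal N\{0,R_t(\varphi)\}$ and independent of $\Xi$.

Let $\psi(y)=1/2-\{y\}$, where $\{y\}$ is the fractional part. The systematic selection error is $\mathcal R(H/S_H,U_t)$, where
$$\mathcal R(a,x)=H^{-1/2}\sum_j\varphi(\theta_t^j)\{\psi(x+aS_j)-\psi(x+aS_{j-1})\}=\sum_{m\ne0}\frac{e(mx)}{2\pi\mathrm im}Z(ma)\tag{7}$$
in $L^2([0,1],dx)$, and
$$Z(\tau)=H^{-1/2}\sum_j\varphi(\theta_t^j)\{e(\tau S_j)-e(\tau S_{j-1})\}.$$

**A.2. Frozen normalizing constants.** Fix an integer $b>1+2\max_{s\le t}\sup v_s$. A *tree* $\omega$ is an ordered $b$-ary tree with generations $-1,0,\dots,t$ and a single apex in generation $-1$. The generation-$s$ children of a node with mark $\theta$ receive independent marks from $k_s(\theta,\cdot)$. A node of generation $s$ with mark $\theta$ has weight $v_s(\theta)$.

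Given $\lambda\in[1/2,2]^{t+1}$ and a *phase* $u\in[0,1)^{t+1}$, we retain nodes as follows. The apex and its first child are retained. Suppose that generation $s$ has $N^s$ retained nodes, with marks $\theta^j$ and cumulated weights $S_j$ from left to right. Then the $j$th retains its first $\lfloor u^s+\lambda_sS_j\rfloor-\lfloor u^s+\lambda_sS_{j-1}\rfloor$ children. A last child is never retained. Let $W^s=S_{N^s}$, and define the exit phase by $(T_\omega u)^s=\{u^s+\lambda_sW^s\}$. Thus
$$u^s+\lambda_sW^s=N^{s+1}+(T_\omega u)^s.\tag{8}$$
Since $W^s$ depends only on $u^0,\dots,u^{s-1}$, the map $T_\omega$ is a bijection that preserves Lebesgue measure. It also acts on the first $s$ coordinates alone, for every $s$.

The *$\lambda$-system* consists of i.i.d. trees $\omega_1,\dots,\omega_H$ and the phases $u_0=(U_0,\dots,U_t)$, $u_i=T_{\omega_i}u_{i-1}$. Let $\Sigma_i^s=W_1^s+\dots+W_i^s$. For deterministic $\lambda$, each $u_i$ is uniform and independent of the trees. The particle filter is the $\lambda$-system for the random choice $\lambda_s=H/\Sigma_H^s$, provided these values lie in $[1/2,2]$.

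Let $f$ be bounded on $\Theta_s$, and put $f_r=k_{r+1}\cdots k_sf$. For a node $\nu$ of generation $0\le r\le s$, let $d(\nu)=f_r(\theta_\nu)-f_{r-1}(\theta_{\mathrm{parent}})$ if $\nu$ is retained, and $d(\nu)=0$ otherwise. Let $W_{<\nu}$ and $W_{>\nu}$ be the retained weight of generation $s$ to the left and to the right of the subtree of $\nu$.

LEMMA A.1. *For any function $\Psi$, with $y_j=y_0+aS_j$ and $y_*=y_0+aW^s$,*
$$\sum_{j\le N^s}f(\theta^j)\{\Psi(y_j)-\Psi(y_{j-1})\}=f_{-1}\{\Psi(y_*)-\Psi(y_0)\}+\sum_\nu d(\nu)\Psi(y_*-aW_{>\nu})-\sum_\nu d(\nu)\Psi(y_0+aW_{<\nu}).\tag{9}$$
*For fixed $u$, if the marks are revealed depth first from left to right, the $d(\nu)$ are martingale differences and $W_{<\nu}$ is predictable. For fixed $u'$ and $u=T_\omega^{-1}u'$, if they are revealed depth first from right to left, the $d(\nu)$ are martingale differences and $W_{>\nu}$ is predictable.*

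PROOF. Write $f(\theta^j)-f_{-1}$ as the sum of $d(\nu)$ along the ancestral line, and telescope over the descendants of each $\nu$. This gives (9).

The offspring number of a node is determined by its weight and the phase on its left. It is equally determined by its weight and the phase on its right. Hence $u$, the strict ancestors of $\nu$ and the nodes to its left determine $W_{<\nu}$ and whether $\nu$ is retained. The same is true of $W_{>\nu}$, with $u'$ and the nodes to the right. In both cases, the mark of $\nu$ still has law $k_r(\theta_{\mathrm{parent}},\cdot)$. □

Now sum (9) over the trees, for deterministic $\lambda$. It shows that $H^{1/2}\mathcal R(\lambda_t,U_t)$ is a bounded term plus a backward martingale minus a forward martingale, each with $O(H)$ bounded increments. The backward filtration starts from $u_H$. The same holds for $H^{1/2}Z(\tau)$, with increments bounded uniformly in $\tau$, except that the backward martingale is multiplied by $e(\tau\Sigma_H^t)$.

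The *rounded filter* with mesh $\eta$ is the $\lambda^*$-system in which, successively, $\lambda_s^*$ is the point of $[1/2,2]\cap\eta\mathbb Z$ nearest to $H/\Sigma_H^s$.

LEMMA A.2. *The probability that the constants of the true filter lie in $[1/2,2]$, and that the two filters differ in some offspring number up to time $t$, is at most $CH^2\eta$.*

PROOF. At the first time $s$ at which they differ, both filters have the same particles and $|\lambda_s-\lambda_s^*|\le\eta$. So one of the $H$ numbers $U_s+\lambda_sS_j$ is within $CH\eta$ of an integer. But $U_s$ is independent of these particles. □

**A.3. Proof of Theorem 1.** We use induction on $t$, and may assume $\varepsilon\le2$. Hoeffding's inequality carries the bound from $\hat\pi_{t-1}^H$ to $\tilde\pi_t^H$, and hence to the ratio $\pi_t^H$. It follows also that the constants up to time $t$ lie in $[1/2,2]$, except with probability $CH^2e^{-cH}$.

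For deterministic $\lambda$ and $H\varepsilon^2\ge C$, Lemma A.1 and Azuma's inequality give
$$\mathbb P\{H^{-1/2}|\mathcal R(\lambda_t,U_t)|>\varepsilon/2\}\le C\exp(-c_1H\varepsilon^2).$$
Take $\eta=\exp\{-c_1H\varepsilon^2/(t+2)\}$. We may assume $H\varepsilon^2\ge C$ and $H^2\eta\le1$, since otherwise the claim is trivial. A union bound over the $O(\eta^{-t-1})$ values of $\lambda^*$ gives the bound $C\eta$ for the rounded filter. When the offspring numbers of the two filters agree, their values of $H^{-1/2}\mathcal R$ differ by $O(\eta)\le\varepsilon/2$. Lemma A.2 concludes the induction, and the Borel–Cantelli lemma gives the last assertion. □

**A.4. Local rearrangements.** Sections A.4–A.7 use the hypothesis of Theorem 2. Let $\mathfrak G_L$ be the finite group that permutes $L$ trees and, within them, sibling subtrees. It preserves the law of the block $\boldsymbol\omega=(\omega_1,\dots,\omega_L)$.

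LEMMA A.3. *Let $s\le t$, and suppose that $e(\tau v_s)$ is not $\tilde\pi_s$-a.s. constant. There are $L$ and $\delta>0$ with the following property. For $|\lambda-\mathbf 1|\le\delta$ and every entry phase $u$, some involution $\sigma\in\mathfrak G_L$ gives probability at least $\delta$ to the $\sigma$-invariant event*
$$E=\{\Sigma_L^r(\sigma\boldsymbol\omega)=\Sigma_L^r(\boldsymbol\omega)\text{ for all }r<s,\ \operatorname{dist}(\tau\Delta,\mathbb Z)\ge\delta\},\qquad\Delta=\Sigma_L^s(\sigma\boldsymbol\omega)-\Sigma_L^s(\boldsymbol\omega).$$
*Moreover, the operator $P_\tau g(u)=\mathbb E\{e(\tau W^s)g(T_\omega u)\}$ on bounded functions on $[0,1)^s$ satisfies*
$$\|P_{\tau'}^n\|_\infty\le C\exp(-cn),\tag{10}$$
*uniformly for $\lambda$ near $\mathbf 1$ and $\tau'$ near $\tau$.*

We always take the first suitable $\sigma$ in a fixed list. It is a measurable function of the first $s$ coordinates of $\lambda$ and $u$.

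PROOF. On $E$, the blocks $\boldsymbol\omega$ and $\sigma\boldsymbol\omega$ have the same exit phase in $[0,1)^s$. Pairing them gives $\|P_{\tau'}^L\|_\infty\le1-\delta\{1-\cos(\pi\delta/2)\}$, since $\Delta$ is bounded. So (10) follows from the first assertion, which we prove by induction on $s$. As $\mathfrak G_L$ is finite, it suffices to let $\sigma$ depend on $\boldsymbol\omega$.

Let $\mathbb Q$ be the law of the Markov chain with kernels $k_0,k_1,\dots$. Then $\pi_{s-1}\otimes k_s$ is a marginal of the tilted law $\prod_{r<s}v_r(\theta_r)\,d\mathbb Q$. We shall use the following fact.

(P) *If $\mathbb Q(\theta_r\in D_r\text{ for all }r\le s)>0$, then with positive probability every generation-$r$ mark of a tree lies in $D_r$, for all $r\le s$.*

Indeed, the two probabilities are computed by the backward recursions $p_r=\mathbf 1_{D_r}k_{r+1}p_{r+1}$ and $q_r=\mathbf 1_{D_r}(k_{r+1}q_{r+1})^b$, whose solutions are positive on the same sets.

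*Case 1: $e(\tau v_s)$ is not a function of the parent.* There are $\delta_1>0$ and a set $D$ with $\pi_{s-1}(D)>0$ such that, for $\theta\in D$, two independent draws from $k_s(\theta,\cdot)$ have weights satisfying $\operatorname{dist}\{\tau(v-v'),\mathbb Z\}\ge\delta_1$ with probability at least $\delta_1$.

By (P), with positive probability all weights of generations $r<s$ in the block exceed some $c>0$, and all marks of generation $s-1$ lie in $D$. On this event, $n$ retained nodes of a generation $r<s$ retain at least $cn/2-1$ children. So, for $L$ large, some node of generation $s-1$ retains a child, whatever $\lambda$ and $u$ are. (For $s=0$, use the apex.) The first such node is determined by the generations $r<s$. Exchanging its first and last children proves the claim.

*Case 2: $e(\tau v_s)$ is a function of the parent.* Then (A$_s$) fails, so (B$_s$) holds. By induction, (10) applies to every $r<s$ and every nonzero integer frequency. Applying it to the last nonzero coordinate of $\mathbf m\in\mathbb Z^s\setminus\{0\}$ shows that $\mathbb E\,e(\mathbf m\cdot u_n)\to0$, uniformly in $u_0$ and in $\lambda$ near $\mathbf 1$. Bound indicators below by trigonometric polynomials. We obtain *accessibility*: for each nonempty open $O\subset(0,1)^s$ there is an $n$ such that $\mathbb P(u_n\in O)\ge c$, for all $u_0$ and all $\lambda$ near $\mathbf 1$.

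Choose two points $\alpha,\alpha'$ in the support of $(v_r(\theta_r))_{r\le s}$ under the tilted law, such that:

- their coordinates of index $r<s$ are positive;
- $\alpha_{s-1}$ and $\alpha'_{s-1}$ are irrational;
- $\tau(\alpha_s-\alpha_s')\notin\mathbb Z$.

Let $X$ be the array of weights equal to $\alpha_r$ throughout generation $r\le s$, and define $X'$ from $\alpha'$ likewise. By (P), both lie in the support of the array of weights of a tree. By Dirichlet's theorem on simultaneous approximation, there are positive integers $p_r,p_r'$, for $r<s$, with $p_0=p_0'=n$ and
$$|p_r\alpha_r-p_{r+1}|<1/10,\qquad|p_r'\alpha_r'-p_{r+1}'|<1/10\qquad(r\le s-2).$$
Take $\lambda=\mathbf 1$, and consider the words $w=X^nX'^n$ and $w'=X'^nX^n$. If $u^0,\dots,u^{s-2}\in(1/4,3/4)$, both words retain $p_r$ nodes of the first kind and $p_r'$ of the second in each generation $r<s$. So they have the same exit phase in $[0,1)^s$. Fix an open box $O'$ of such values $(u^0,\dots,u^{s-2})$ on which the retained nodes of these generations do not vary.

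Let $A=p_{s-1}\alpha_{s-1}$, $A'=p_{s-1}'\alpha_{s-1}'$ and $z=u^{s-1}$. The generation-$s$ weight of $w$ exceeds that of $w'$ by $\kappa(z)(\alpha_s-\alpha_s')$, where
$$\kappa(z)=\lfloor z+A\rfloor+\lfloor z+A'\rfloor-\lfloor z+A+A'\rfloor=\mathbf 1_I(z)-\mathbf 1_I(\{z+A'\}),\qquad I=[1-\{A\},1).$$
Since $A$ and $A'$ are irrational, $\kappa=1$ on some open interval $I_1$ and $\kappa=0$ on some open interval $I_0$.

Call a word *generic* at $u$ if, for $r<s$, none of the numbers $u^r+S_j$ is an integer, where $S_j$ runs over its cumulated retained weights in generation $r$. Every word is generic at almost every $u$. By Fubini's theorem and accessibility, we can choose $u^*\in O'\times I_1$ and a word $w''$ in the support such that:

- $w''$ carries the common exit phase of $w$ and $w'$ into $O'\times I_0$;
- both $ww''w'$ and $w'w''w$ are generic at $u^*$.

Exchange the two end words. Every tree retains the same nodes as before in generations $r<s$, while the generation-$s$ weight changes by $\pm(\alpha_s-\alpha_s')$. By genericity, all retained nodes up to generation $s$ stay the same when $u$, $\lambda$ and the weights vary in small neighborhoods. The totals of generations $r<s$ are then still *exactly* preserved by the exchange, and $\Delta$ stays close to $\pm(\alpha_s-\alpha_s')$. The neighborhood of the weights has positive probability. Finally, by accessibility, a fixed number of additional trees placed in front brings any entry phase close to $u^*$ with probability bounded below. □

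**A.5. Martingale approximation and proof of Theorem 5.** Call a function $q_\lambda(u,\omega)$ *tame* if it is bounded and if, for almost every $(u,\omega)$, it is jointly continuous in its first two arguments at $(\mathbf 1,u)$. Let $\|q\|_2$ be its $L^2$ norm at $\lambda=\mathbf 1$ with $u$ uniform. Call it *forward centered* if $\mathbb Eq_\lambda(u,\omega)=0$ for all $\lambda,u$, and *backward centered* if $\mathbb Eq_\lambda(T_\omega^{-1}u,\omega)=0$ for all $\lambda,u$.

The retained nodes are locally constant near generic phases. Hence the following function of $u\in[0,1)^s$ and $\omega$ is tame:
$$z_{s,\tau,f}=\sum_{j\le N^s}f(\theta^j)\{e(\tau S_j)-e(\tau S_{j-1})\}.$$

LEMMA A.4. *For $s\le t$, $\tau\in\mathbb R$, $f$ bounded and $\eta>0$, we have almost surely, for $\lambda$ near $\mathbf 1$,*
$$z_{s,\tau,f}=\zeta+e(\tau W^s)\beta+\{e(\tau W^s)g(T_\omega u)-g(u)\}+O(|\lambda-\mathbf 1|).\tag{11}$$
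*Here $g=g_\lambda$, $\zeta$ and $\beta$ are tame, $\zeta$ is forward centered, $\beta$ is backward centered, $\|\beta\|_2\le\eta$, and the remainder is uniform in $(u,\omega)$.*

PROOF. If $e(\tau v_s)$ is not constant, take $\beta=0$ and $g=-\sum_{n\ge0}P_\tau^n\,\mathbb Ez_{s,\tau,f}$, and define $\zeta$ by (11) with no remainder. The series converges uniformly by (10), so $g$ is tame.

Now suppose that $e(\tau v_s)=e(\gamma)$ almost surely, and use induction on $s$. The ancestors of a retained node have positive weights, so this identity holds almost surely at all retained nodes of generation $s$. Hence $e(\tau S_j)=e(\gamma j)$ and $e(\tau W^s)=e(\gamma N^s)$.

Replace each $f(\theta^j)$ by the value of $f'=k_sf$ at its parent. This changes $z_{s,\tau,f}$ by a forward centered term. For $s=0$, what remains is $f'\{e(\gamma)-1\}$, and we take $g=f'$. For $s\ge1$, what remains is
$$\sum_{j\le N^{s-1}}f'(\theta^j)\{\Psi(y_j)-\Psi(y_{j-1})\},\qquad\Psi(y)=e(\gamma\lfloor y\rfloor),\quad y_j=u^{s-1}+\lambda_{s-1}S_j,\tag{12}$$
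where the sum is now over generation $s-1$. Since $\Psi(y)e(-\gamma y)$ is periodic, we can write
$$\Psi(y)=\sum_{|n|\le K}b_ne\{(\gamma+n)y\}+\Psi'(y).$$
Here $\Psi'$ is bounded, continuous off the integers and arbitrarily small in $L^2[0,1]$, and $\Psi'(y+1)=e(\gamma)\Psi'(y)$.

Put $\tau'=\gamma+n$ and $\chi(u)=e(\tau'u^{s-1})$. The $n$th term contributes $b_n\chi(u)z_{s-1,\tau',f'}+O(|\lambda-\mathbf 1|)$ to (12). By (8),
$$\chi(u)e(\tau'W^{s-1})=e(\tau W^s)\chi(T_\omega u)+O(|\lambda-\mathbf 1|).$$
Multiplication by $\chi(u)$ therefore turns a decomposition $(\zeta,\beta,g)$ for $(s-1,\tau')$ into the decomposition $(\chi\zeta,(\chi\circ T_\omega)\beta,\chi g)$ for $(s,\tau)$.

To the contribution of $\Psi'$ apply (9), with $y_*=N^s+(T_\omega u)^{s-1}$. The first term has the form of the braces in (11), and the last is forward centered. The middle term is
$$e(\tau W^s)\sum_\nu d(\nu)\Psi'\{(T_\omega u)^{s-1}-\lambda_{s-1}W_{>\nu}\}.$$
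This sum is backward centered by Lemma A.1. Its norm is at most $C\|\Psi'\|_{L^2[0,1]}$, because $(T_\omega u)^{s-1}$ is uniform given $\omega$ and the lower phases. Choose $K$ first, and then apply the inductive hypothesis with a small enough $\eta$. □

From now on, $\Sigma_i=\Sigma_i^t$. We have
$$Z(\tau)=H^{-1/2}\sum_{i\le H}e(\tau\Sigma_{i-1})z_{t,\tau,\varphi}(u_{i-1},\omega_i).$$
Take $\lambda=\mathbf 1$, and let $\zeta_m$ be given by (11) for $\tau=m$. The braces telescope, so $\|Z(m)\|_{L^2}$ is within $\eta+o(1)$ of $\|\zeta_m\|_2$. Since $\eta$ is arbitrary, $\|Z(m)\|_{L^2}$ has a limit $s_m$, and $|s_m-\|\zeta_m\|_2|\le\eta$.

Given the marks and the lower phases, the mean offspring number of a retained node is its weight. So the mean counting measure of the retained (parent, child) pairs of generation $s$ in one tree is $\pi_{s-1}\otimes k_s$. Consequently $\mathbb E\sum_\nu d(\nu)^2$ equals the sum in (6), which we call $D^2$. By Lemma A.1, $\|Z(m)\|_{L^2}\le2D+O(H^{-1/2})$, uniformly in $m$. By (7) and dominated convergence, the limit (4) exists and
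$$R_t(\varphi)=\sum_{m\ne0}\frac{s_m^2}{4\pi^2m^2}\le\frac{D^2}3.\tag{13}$$
For $t=0$, (11) holds with $g=c_m$, $\beta=0$ and $\zeta=(\varphi-c_m)\{e(mv_0)-1\}$, which gives (5). This proves Theorem 5. □

**A.6. Averaging over the last normalizing constant.** Put $\epsilon_H=H^{-1/2}\log H$ and $M=\lfloor H^{1/40}\rfloor$. In this section $\lambda$, $a$ and $h$ are deterministic, with
$$|\lambda-\mathbf 1|\le\epsilon_H,\qquad|a-1|\le\epsilon_H,\qquad C_0^{-1}\le h\le C_0,$$
where $C_0$ is fixed. Let $a_l=a-lh/H$. Write $\mathbb A$ for the average over $l\in\{0,\dots,M-1\}$ and $x\in[0,1]$, and $\mathcal H$ for the corresponding $L^2$ space.

By Lemma A.1, Azuma's inequality and a polynomial net in $\tau$, w.o.p.
$$\text{all partial sums of }Z(\tau)\text{ are bounded by }\log H,\text{ for all }|\tau|\le2H^2.\tag{14}$$
Summation by parts then gives $|Z(\tau')-Z(\tau)|\le CH|\tau'-\tau|\log H$. Also $|Z|\le CH^{1/2}$ always. Hence, on the event (14) and for all $a',a''\in[1/2,2]$ with $|a'-a''|\le CH^{-16/15}$,
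$$\int_0^1|\mathcal R(a',x)-\mathcal R(a'',x)|^2dx\le C\log^2H\sum_{m\ge1}\min(m^{-2},H^{-2/15})+C/H=o(1).\tag{15}$$

As $v_t$ is not constant, Lemma A.3 applies at $s=t$ for some $\tau$. So each block of $L$ trees has generation-$t$ weight at least $c$ with conditional probability at least $\delta/2$. It follows that, w.o.p., every interval of length $\ell\ge H^{1/2}$ contains at most $C\ell$ of the points $\Sigma_i$.

Fix $1\le|m|\le M$. Consider points $y_j$, boundedly many for each $i$ and within a bounded distance of $\Sigma_i$. Define unit vectors of $\mathcal H$ by $e_j=e(mx+ma_ly_j)$. Summing a geometric series gives $|\langle e_j,e_{j'}\rangle|\le M^{-1/2}$, unless $mh(y_j-y_{j'})/H$ is within $M^{-1/2}$ of an integer. The exceptional $y_{j'}$ lie in $O(|m|)$ intervals of length of order $HM^{-1/2}/|m|$. Thus $\max_j\sum_{j'}|\langle e_j,e_{j'}\rangle|\le CHM^{-1/2}$ w.o.p. By Schur's test, for all scalars $r_j$ and all $g\in\mathcal H$,
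$$\Big\|\sum_jr_je_j\Big\|^2\le CHM^{-1/2}\sum_j|r_j|^2,\qquad\sum_j|\langle e_j,g\rangle|^2\le CHM^{-1/2}\|g\|^2.\tag{16}$$

LEMMA A.5. *Let $\xi_j$, $j\le CH$, be bounded martingale differences. Let $e_j$ be predictable unit vectors that satisfy* (16) *w.o.p. Let $g_j$ be an $\mathcal H$-valued martingale with $\|g_0\|\le1$ and increments of norm $O(H^{-1/2})$. Then, w.o.p.,*
$$\Big|H^{-1/2}\sum_j\xi_j\langle e_j,g_{j-1}\rangle\Big|\le M^{-1/10},\qquad\Big\|H^{-1/2}\sum_j\xi_je_j\Big\|^2=H^{-1}\sum_j|\xi_j|^2+O(M^{-1/10}).$$

PROOF. Cut the indices into $Q=\lceil M^{1/4}\rceil$ stretches of equal length. W.o.p., $\|g_j\|\le\log H$ for all $j$, and $g_j$ moves by at most $Q^{-1/2}\log H$ within each stretch. Apply (16) to the value of $g$ at the start of each stretch. This gives
$$\sum_j|\langle e_j,g_{j-1}\rangle|^2\le C(QHM^{-1/2}+H/Q)\log^2H\le CHM^{-1/4}\log^2H.$$
Stop the scalar martingale before this predictable sum exceeds the bound, and use Azuma's inequality with predictable bounds on the increments. The failure probability is at most $C\exp(-cM^{1/20}/\log^2H)$. For the second claim, take $g_j=H^{-1/2}\sum_{i\le j}\xi_ie_i$ and expand the squared norm. □

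The lemma also applies to our backward martingales. Replacing $y_j$ by $y_j-\Sigma_H$ makes the vectors predictable in reverse time, and changes neither norms nor inner products.

Let $\mu_H$ be the empirical distribution of $(u_i^0,\dots,u_i^{t-1})$, $0\le i<H$, on the $t$-dimensional torus.

LEMMA A.6. *For each $\varepsilon>0$, Lebesgue measure has a weak neighborhood $\mathcal U$ such that, w.o.p., $\mu_H\in\mathcal U$ implies*
$$|\mathbb A\exp\{\mathrm i\mathcal R(a_l,x)\}-\exp\{-R_t(\varphi)/2\}|\le\varepsilon.$$

PROOF. All statements below hold w.o.p.

*High frequencies.* Lemmas A.1 and A.5 give $\mathbb A|Z(ma_l)|^2\le C$, uniformly in $1\le|m|\le M$. Use (14) for $M<|m|\le H^2$, and $|Z|\le CH^{1/2}$ beyond. The terms $|m|>K$ of (7) then have squared norm at most $C/K+o(1)$ in $\mathcal H$.

*Low frequencies.* Fix $K$ and $\eta$. Apply Lemma A.4 with $\tau=m$ for $1\le m\le K$, and take complex conjugates for $-m$. Write $\zeta_{m,i}$ and $\beta_{m,i}$ for the values at $(u_{i-1},\omega_i)$, and put $e_{m,i}=e(mx+ma_l\Sigma_i)$.

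Replacing $\tau=m$ by $ma$ in $z_{t,\tau,\varphi}$ and in $e(\tau W^t)$ creates an error $O(\epsilon_H)$ that does not depend on $l$. Replacing $ma$ by $ma_l$ creates a further error $O(M/H)$. After telescoping,
$$e(mx)Z(ma_l)=H^{-1/2}\sum_i(\zeta_{m,i}e_{m,i-1}+\beta_{m,i}e_{m,i}+r_ie_{m,i-1})+O(MH^{-1/2}),$$
where $r_i=O(\epsilon_H)$ does not depend on $(l,x)$. By (16), the contribution of the $r_i$ has squared norm $O(M^{-1/2}\log^2H)$.

For a tame $q$, Azuma's inequality shows that $H^{-1}\sum_iq_\lambda(u_{i-1},\omega_i)$ is within $o(1)$ of $\int\mathbb Eq_\lambda(u,\omega)\,\mu_H(du)$. By the extended continuous mapping theorem, this is as close as we wish to $\int\mathbb Eq_{\mathbf 1}\,du$ when $\mu_H\in\mathcal U$, $\mathcal U$ is small and $H$ is large. We apply this to the finitely many functions $|\beta_m|^2$ and $|\zeta_m|^2$. By Lemma A.5, the contribution of the $\beta_{m,i}$ then has norm at most $2\eta$. Therefore
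$$\Big\|\mathcal R(a_l,x)-\sum_iX_i\Big\|\le C(K^{-1/2}+\eta)+o(1),\qquad X_i=H^{-1/2}\sum_{0<|m|\le K}\frac{\zeta_{m,i}\,e_{m,i-1}}{2\pi\mathrm im}.$$

*Gaussian limit.* The $X_i$ are real and uniformly $O(H^{-1/2})$. In $\sum_iX_i^2$, the terms with total frequency $m+m'\ne0$ have norm $O(M^{-1/4})$ by (16). By (13), the remaining terms add up to within $C(\eta+1/K)$ of $R_t(\varphi)$.

The products $\Pi_j=\prod_{i\le j}(1+\mathrm iX_i)$ are uniformly bounded and form an $\mathcal H$-valued martingale with increments $O(H^{-1/2})$. Moreover,
$$\exp\Big(\mathrm i\sum_iX_i\Big)=\Pi_H\exp\Big\{-\tfrac12\sum_iX_i^2+O(H^{-1/2})\Big\},$$
and
$$\mathbb A\Pi_H-1=\sum_{0<|m|\le K}\frac{H^{-1/2}}{2\pi m}\sum_i\zeta_{m,i}\langle e_{m,i-1},\overline\Pi_{i-1}\rangle.$$
The last expression is $o(1)$ by Lemma A.5. So $\mathbb A\exp(\mathrm i\sum_iX_i)$ is within $C(\eta+1/K)+o(1)$ of $\exp\{-R_t(\varphi)/2\}$. Here $C$ does not depend on $K$ or $\eta$, because $|\Pi_H|$ is at most $\exp(\frac12\sum_iX_i^2)$, and the difference between $\sum_iX_i^2$ and its diagonal part tends to zero in $\mathcal H$. Take $K$ large and $\eta$ small. □

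**A.7. Proof of Theorem 2.** We work with the rounded filter of mesh $H^{-3}$. By Theorem 1 and Lemma A.2, with probability tending to one it agrees with the true filter and $|\lambda^*-\mathbf 1|\le\epsilon_H/2$. Since $\lambda^*$ takes polynomially many values, the statements proved w.o.p. for deterministic $\lambda$ apply to it. We add to the induction on $t$ the assertion that $\mu_H$ converges to Lebesgue measure in probability. This is void for $t=0$.

*A transformation that preserves the law.* Apply Lemma A.3 with $s=t$, and consider the first $\lfloor H^{1/3}\rfloor$ blocks of $L$ trees. Call a block *active* if $|\lambda^*-\mathbf 1|\le\delta$ and the block lies in the event $E$ attached to $\lambda^*$ and its entry phase. With probability tending to one, at least $cH^{1/3}$ blocks are active. Each of them has $c\le|\Delta|\le C$.

Divide $[c,C]$ into intervals of length $H^{-1/6}$, and put $n=\lfloor H^{1/10}\rfloor$. Select the first interval that contains $|\Delta|$ for at least $n$ active blocks, and then the first $n$ such blocks. If there is no such interval, select nothing.

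Applying its involution to an active block preserves the totals of all generations $s<t$. It therefore preserves $\lambda_0^*,\dots,\lambda_{t-1}^*$ and the corresponding phases at all block boundaries. Hence it also preserves the involutions, the active blocks, the values $|\Delta|$ and the selection.

So, for each $J\subset\{1,\dots,n\}$, flipping the selected blocks with ranks in $J$ is an involution of the sample space. On each piece of a finite partition it coincides with a measure preserving element of $\mathfrak G_H$, and so it preserves the law. We take $J$ uniform and independent of everything else, and denote flipped quantities by primes.

*Effect of the flips.* Only the first $O(H^{1/3})$ trees are altered. The later cumulated weights are all shifted by $\Sigma_H'-\Sigma_H$. Thus $\Xi'=\Xi+o(1)$ and, with $a'=H/\Sigma_H'$,
$$\mathcal R'(a',x)=\mathcal R\{a',x+a'(\Sigma_H'-\Sigma_H)\}+O(H^{-1/6}).$$
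The shift in $x$ disappears on integrating over $U_t$. Given the original configuration,
$$\Sigma_H'=\Sigma^-+\Delta_0Y+O(nH^{-1/6}).$$
Here $\Sigma^-$ is the smallest attainable total, $\Delta_0$ is the left end of the selected interval, and $Y$ is binomial with parameters $n$ and $1/2$. With $a^-=H/\Sigma^-$ and $h=\Delta_0(a^-)^2$, this gives
$$a'=a^--hY/H+O(H^{-16/15}).$$
If $l$ is independent and uniform on $\{0,\dots,M-1\}$, the laws of $Y$ and $Y+l$ differ by $O(Mn^{-1/2})=o(1)$ in total variation. Put $a=a^--hY/H$, and round $a$ and $h$ to multiples of $H^{-3}$. By (15), for real $\xi$,
$$\mathbb E\exp\{\mathrm i\xi\Xi+\mathrm i\mathcal R(H/\Sigma_H,U_t)\}=\mathbb E\big[\exp(\mathrm i\xi\Xi)\,\mathbb A\exp\{\mathrm i\mathcal R(a_l,x)\}\big]+o(1).$$
With probability tending to one, $(\lambda^*,a,h)$ belongs to a deterministic set of polynomial size covered by Lemma A.6. Hence the average on the right converges in probability to $\exp\{-R_t(\varphi)/2\}$. The selection error is linear in $\varphi$ and $R_t$ is homogeneous of degree two, so this is the joint convergence required in Section A.1.

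*Equidistribution of the new phase.* Let $\mathbf m\in\mathbb Z^{t+1}$ have last coordinate $m\ne0$. Then
$$\Big|H^{-1}\sum_ie(\mathbf m\cdot u_i)\Big|=\Big|H^{-1}\sum_ir_ie(m\lambda_t^*\Sigma_i)\Big|,$$
where $r_i$ has modulus one and depends only on the lower phases. The same flips show that its expectation is within $o(1)$ of $\mathbb E\,\mathbb A|H^{-1}\sum_ir_ie(ma_l\Sigma_i)|$. This tends to zero by (16). The frequencies with $m=0$ are covered by the inductive hypothesis, and Weyl's criterion completes the induction. □

**A.8. Proof of Theorem 3.** First, $\widetilde V_t(g)>0$ whenever $g$ is not $\tilde\pi_t$-a.s. constant. Indeed, if the mutation term in (2) vanishes, then $v_{t-1}\{k_tg-\pi_{t-1}(k_tg)\}$ is not constant, and induction applies. Taking $g=v_t$ in Section A.1, we may assume that
$$H^{-2/3}\le|a-1|\le H^{-1/3}.$$
We condition on everything that precedes the shuffle. This fixes $a$ and $\Xi$.

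Let $g_{[j]}$ be the average of a bounded $g$ over the shuffled particles $j,\dots,H$. The $g(\theta^j)-g_{[j]}$ are martingale differences. The variance formula for sampling without replacement gives
$$\mathbb E|g_{[j]}-g_{[i]}|^2\le C\{(H-j+1)^{-1}-(H-i+1)^{-1}\},\qquad i\le j.\tag{17}$$
With Doob's inequality, it follows that, uniformly in $\tau$,
$$\Big\|\max_{n\le H}\Big|\sum_{j\le n}\{g(\theta^j)-\tilde\pi_t^H(g)\}e(\tau S_{j-1})\Big|\Big\|_{L^2}\le CH^{1/2}.\tag{18}$$
Applying (18) in both directions gives $\mathbb E|Z(\tau)|^2\le C$. So we may truncate (7) to finitely many frequencies.

Fix $m\ne0$, and put $\rho=e(mav_t)-1$ and $w=\rho/\tilde\pi_t^H(\rho)$. Either $\tilde\pi_t^H(\rho)$ has a nonzero limit, or $mv_t$ is almost surely an integer and $\rho=2\pi\mathrm im(a-1)v_t+O\{(a-1)^2\}$. In both cases $w$ is bounded and $|\tilde\pi_t^H(\rho)|\ge cH^{-2/3}$. The sums $\sum_{j\le n}\rho(\theta^j)e(maS_{j-1})$ telescope. Hence (18), applied to $w$, yields
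$$\max_{n\le H}\Big|\sum_{j\le n}e(maS_{j-1})\Big|=o_P(H).\tag{19}$$
The function $g=\{\varphi-\tilde\pi_t^H(\varphi w)\}\rho$ has empirical mean zero. It converges uniformly to $g_m=(\varphi-c_m)\{e(mv_t)-1\}$, read as zero in the second case. By telescoping again,
$$Z(ma)=H^{-1/2}\sum_j\{g(\theta^j)-g_{[j]}\}e(maS_{j-1})+H^{-1}\sum_jH^{1/2}g_{[j]}\,e(maS_{j-1})+o(1).$$
By (17), $j\mapsto H^{1/2}g_{[j]}$ can be approximated in mean by step functions with a fixed number of steps and tight values. So the second sum is $o_P(1)$ by (19).

The first sum is a martingale. By (17), and by (19) at frequency $m-m'$, the Hermitian bracket of the martingales with frequencies $m$ and $m'$ tends to $\mathbf 1_{m=m'}\tilde\pi_t(|g_m|^2)$. For each $x$, the martingale central limit theorem applies to the truncated series (7). Removing the truncation gives the variance $\sum_{m\ne0}\tilde\pi_t(|g_m|^2)/(4\pi^2m^2)$, which is (5). □

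**A.9. Proof of Theorem 4.** We prove by induction the following properties of the mutated particles at time $t$. Limits in $H$ are in probability, and $0<x<1$.

- **(L1)** For every $p$ and every bounded $g$ on $\Theta_t^p$, there is a constant $\mu_t(g)$ such that $H^{-1}\sum_{j\le xH}g(\theta^{j+1},\dots,\theta^{j+p})\to x\mu_t(g)$.
- **(L2)** For every bounded $f$, $\mu_t\{|q^{-1}\sum_{i\le q}f(\theta^i)-\tilde\pi_t(f)|\}\to0$ as $q\to\infty$.
- **(L3)** Given the history up to the mutated particles of time $t-1$, the particles of time $t$ are independent, and the conditional variance of $S_H-S_{\lfloor xH\rfloor}$ tends to infinity.

All three are clear for $t=0$. Assume them at time $t$. Extend $F$ by a constant beyond $S_H$, and consider the functions
$$G(y)=\int_{[0,1]^p}g\{F(y+z_1),F(y+1+z_2),\dots,F(y+p-1+z_p)\}\,dz,\tag{20}$$
as well as $G(y)=\operatorname{Var}_U[f\{F(y+U)\}]$. These are bounded and Lipschitz, with deterministic constants.

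*Integrals.* The integral of $G$ over $[S_{i-1},S_i)$ is a bounded function of $\theta^i,\dots,\theta^{i+q}$, unless $S_{i+q}-S_i\le p$. By (L2) for $v_t$, the limiting proportion of such exceptions vanishes as $q\to\infty$. Also $S_{\lfloor xH\rfloor}/H\to x$. So (L1) gives $H^{-1}\int_0^{xH}G\to x\gamma_G$ for a constant $\gamma_G$.

*Riemann sums.* We claim that also
$$H^{-1}\sum_{j\le xH}G(j/a)\to x\gamma_G.\tag{21}$$
Replace the point masses at the integers by the Fejér kernel of order $K$. As $G$ is Lipschitz and $a\to1$, the error is $O(K^{-1}\log K)+o_P(1)$. It therefore suffices to show, for each $m\ne0$, that
$$I(a)=H^{-1}\int_0^{xH}G(y)e(may)\,dy\to0.$$
Fix $x'\in(x,1)$. With probability tending to one, $G$ on $[0,xH]$ depends only on the first $\lfloor x'H\rfloor$ particles. Redraw the other particles $n$ times, independently given the history in (L3), and let $a_1,\dots,a_n$ be the resulting constants. By (L3) and Lindeberg's theorem, $H|a_i-a_j|\to\infty$ for $i\ne j$. The functions $e(ma_iy)$ are thus asymptotically orthogonal on $[0,xH]$, and Bessel's inequality gives $\sum_i|I(a_i)|^2\le\sup|G|^2+o_P(1)$. Each $I(a_i)$ has asymptotically the law of $I(a)$. Hence $\limsup\mathbb E|I(a)|^2\le C/n$ for every $n$, which proves (21).

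*Selection.* Given the mutated particles, the $\hat\theta^j$ are independent. The conditional variance of $f(\hat\theta^{j+1})$ is $G(j/a)+O(|a-1|)$, for the second type of $G$. So (21) and Lindeberg's theorem give the conditional normal limit required in Section A.1, with $R_t(f)=\gamma_G$. Jensen's inequality gives $R_t(f)\le\operatorname{Var}_{\pi_t}(f)$. Similarly, (20) and (21) give (L1) for the resampled particles.

Next, for $y\in[S_{i-1},S_i)$,
$$\Big|q^{-1}\int_y^{y+q}f(F)-\pi_t(f)\Big|\le\frac Cq+C\Big|q^{-1}\sum_jv_t(\theta^j)-1\Big|+\Big|q^{-1}\sum_j(v_tf)(\theta^j)-\pi_t(f)\Big|,\tag{22}$$
where the sums are over $i<j\le i+q$. By (L2), the left side is small for large $q$ on average over $y$, and also on average over the points $y=j/a$. The mean of $f$ over $q$ consecutive resampled particles differs from such an integral by $O(q^{-1/2}+|a-1|)$ in conditional $L^2$. So (L2) holds for the resampled particles, with $\pi_t$ in place of $\tilde\pi_t$. Independent mutations carry (L1) and (L2) to time $t+1$.

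*Positivity.* Suppose that $R_t(f)=0$. Then
$$H^{-1}\iint_{|y-y'|\le1/2}|f\{F(y)\}-f\{F(y')\}|^2\,dy\,dy'\to0,$$
where $y$ and $y'$ range over $[0,H]$. By the triangle inequality, the same holds with $1/2$ replaced by any fixed $q$. With (22), this gives $H^{-1}\int_0^H|f(F)-\pi_t(f)|\to0$. Hence $f$ is $\pi_t$-a.s. constant.

Finally, the conditional variance in (L3) at time $t+1$, divided by $H$, tends to
$$(1-x)\{\pi_t(\operatorname{Var}_{k_{t+1}}v_{t+1})+R_t(k_{t+1}v_{t+1})\}.$$
This is positive because $v_{t+1}$ is not constant. The induction is complete. □
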